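# A short proof of the cycle doubling and merging cascade in the tangent family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen proved that the family $it\tan z$, $0<t\le\pi$, undergoes an infinite cascade of cycle doublings and cycle mergings, each at a unique parameter. We give a short self-contained proof. Modulo the symmetry $z\mapsto -z$, the cascade is the period doubling cascade of a unimodal map. Everything needed to follow it in the parameter comes from the partial fraction expansion of the cotangent and one area inequality. We also prove their theorem on the limit map.

## 1. Introduction

Put
$$T(z)=T_t(z)=it\tan z,\qquad f=T^2,\qquad c=\pi/2 .$$
The map $T$ is odd, has asymptotic values $\pm t$, and exchanges the real and imaginary axes. For real $x,y$,
$$T(iy)=-t\tanh y,\qquad f(x)=-t\tanh(t\tan x).$$
We call $t$ a *virtual cycle parameter* if $T^m(t)$ is a pole for some $m\ge0$. A *pair* of cycles means two distinct cycles exchanged by $z\mapsto-z$.

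The following is the main theorem of [CJK] (Theorem 1 there), together with its uniqueness statements.

**Theorem A.** *There are parameters $\pi/2<\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$, with limit $t_\infty<\pi$, such that the following holds for all $n\ge1$.*

**(a) Period doubling.** *For $t\in(\pi/2,\alpha_1)$ there is a pair of attracting cycles of period $2$. At $\alpha_1$ they are parabolic with multiplier $-1$, and on $(\alpha_1,t_\infty)$ they are repelling. A pair of attracting cycles of period $4$ is born from them and exists on $(\alpha_1,\beta_1)$. Its multiplier decreases strictly from $1$ to $0$.*

**(b) Virtual cycles.** *At $t=\beta_n$ we have $T^{2^{n+1}-2}(\beta_n)=(-1)^{n+1}\pi/2$. Let*
$$V_n=\big(-i\infty,\ \beta_n,\ T(\beta_n),\ \dots,\ T^{2^{n+1}-2}(\beta_n)\big).$$
*As $t\uparrow\beta_n$, the two attracting cycles of period $2^{n+1}$ converge to $V_n$ and $-V_n$. As $t\downarrow\beta_n$, the cycle in (c) converges to the concatenation $(V_n,-V_n)$.*

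**(c) Cycle merging.** *On $(\beta_n,\alpha_{n+1})$ there is a symmetric attracting cycle $z_1,\dots,z_{2^{n+2}}$ of period $2^{n+2}$. Its multiplier increases strictly from $0$ to $1$. If $z_1$ is its lowest point, then $z_2$ is its rightmost, $z_{2^{n+1}+1}$ its highest and $z_{2^{n+1}+2}$ its leftmost point.*

**(d) Parabolic cycles.** *At $\alpha_{n+1}$ this cycle is parabolic, with the same period and with multiplier $1$.*

**(e) Cycle doubling.** *Its continuation is repelling on $(\alpha_{n+1},t_\infty)$. A pair of attracting cycles of period $2^{n+2}$ is born from it and exists on $(\alpha_{n+1},\beta_{n+1})$. Its multiplier decreases strictly from $1$ to $0$.*

**(f) Renormalization.** *Let $t\in(\beta_n,\pi)$. Let $a_n$ be the largest point of $(0,c)$ that is sent to a pole by some $f^k$ with $0<k<2^n$. Let $I_n$ be the union of the four intervals $\pm(a_n,c)$ and $\pm(c,\pi-a_n)$, and let $I_0=(-\pi,\pi)$. Then $I_n\subset I_{n-1}$. On each of the four intervals, $f^{2^n}$ is continuous and strictly increasing, with finite limits and horizontal tangents at both ends.*

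*If $t\le t_\infty$, then moreover $f^{2^{n-1}}(a_n)=\pm c$, and each of the four intervals contains exactly one point that $f^{2^n}$ sends to a pole.*

**(g) Uniqueness.** *For $\pi/2<t<t_\infty$, all other cycles of $T$ in $\mathbb C$ are repelling. In this range the $\alpha_n$ are the only parameters with a neutral cycle, and the $\beta_n$ are the only virtual cycle parameters.*

Two points of wording differ from [CJK]. In (b) we have corrected the indices. In (f), [CJK] takes the endpoint to be a solution of $f^{2^{n-1}}(a)=\pm c$ for every $t<\pi$. By (f), this agrees with our definition up to and including $t_\infty$. Near $\pi$ that choice is incompatible with the continuity of $f^{2^n}$ (Remark 6), so the endpoint has to be defined as above.

We also prove the second main result of [CJK]. In it, an orbit that reaches $\infty$ is continued by either asymptotic value, and $\infty$ is adjoined to the imaginary axis when we speak of invariance. *Minimal* means that every orbit is dense.

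**Theorem B.** *At $t=t_\infty$ the map $T$ is infinitely renormalizable, in the sense that all of (f) holds for every $n$. Let $C$ be the closure of the orbits of $\pm t_\infty$. Then $C\cap\mathbb R$ consists of two binary Cantor sets, and $C\cap i\mathbb R$ is perfect, totally disconnected, uncountable and unbounded. Both sets are forward invariant and minimal under $f$.*

### Previous proofs

The only earlier proof of Theorem A that I know is the one in [CJK]. It has four ingredients:

1. the theorem of Keen and Kotus [KK] that the multiplier is a covering map on each hyperbolic component;
2. a study of immediate basins and parabolic petals;
3. an induction on renormalizations, which locates the $\beta_n$;
4. positive transversality at the $\beta_n$, proved by repeatedly lifting and averaging holomorphic motions, following Levin, Shen and van Strien [LSS1].

Chen, Jiang and Keen [CJK2] have recently extended transversality at virtual cycle parameters to a large class of meromorphic families, again by lifting holomorphic motions. In [LSS2] the same method is applied to attracting and parabolic cycles in families with a lifting property.

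### What is new

The proof below replaces all four ingredients. One explicit identity and one inequality (§2) give transversality at virtual cycle parameters, monotonicity of multipliers, and uniqueness of the non-repelling cycle. After folding by the symmetry, the whole cascade follows from these facts by the implicit function theorem (§3). Doubling and merging are then read off from a sign, and renormalization is a consequence rather than a tool (§4).

No theorem of complex dynamics is used, not even Fatou's theorem on singular values. For Theorem B (§5) we include a proof that the intervals of the Cantor construction shrink to points, which [CJK] asserts without argument.

Several ideas are borrowed, although we prove everything we use. Contraction of quadratic differentials under push-forward is due to Thurston [DH]. Tsujii [T] used it for positive transversality, Levin [L] for derivatives of multipliers, and Epstein [E] for counting non-repelling cycles. The relation between odd Lorenz-type maps and unimodal maps is classical [ACT, ABC]. The use of symmetry and the Schwarzian derivative in §5 follows Guckenheimer [G].

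## 2. An identity and an inequality

In this section $t>0$ is arbitrary. A dot denotes $d/dt$.

For a rational function $\phi$ that is $O(z^{-2})$ at infinity, put
$$\mathcal L\phi(w)=\sum_{T(z)=w}\frac{\phi(z)}{T'(z)^2}\qquad(w\ne\pm t).$$
The fibres of $T$ are the cosets $z+\pi\mathbb Z$, so
$$T'(z)^2\,\mathcal L\phi(T(z))=\sum_{k\in\mathbb Z}\phi(z+k\pi).$$
For $b\neq0$ put
$$e_b(z)=\frac1{z^2-b^2},\qquad s(b)=\frac{\sin 2b}{2b}.$$
Both are even in $b$. For $b\notin\frac\pi2\mathbb Z$ we have $1/s(b)=bT'(b)/T(b)$. The identity we need is
$$\mathcal L e_b=s(b)\,\big(e_{T(b)}-e_t\big), \tag{1}$$
where the right side means $0$ if $b\in\frac\pi2\mathbb Z$. Indeed,
$$\sum_k e_b(z+k\pi)=\frac{\cot(z-b)-\cot(z+b)}{2b}=\frac{s(b)}{\cos^2b-\cos^2z},$$
while
$$T'(z)^2\,\big(e_{T(b)}-e_t\big)(T(z))=\sec^4z\left(\frac1{\sec^2z-\sec^2b}-\frac1{\sec^2z}\right)=\frac1{\cos^2b-\cos^2z}.$$

Call $\phi$ *admissible* if it is a nonzero even rational function that vanishes at infinity, and its poles are simple except possibly for double poles at non-repelling periodic points of $T$. Put $\kappa(\phi)=\lim_{z\to\infty}z^2\phi(z)$.

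**Lemma 1.** *Suppose that $\phi$ is admissible, $0<\rho\le1$, and*
$$\rho\,\mathcal L\phi=\phi-\kappa(\phi)\,e_t. \tag{2}$$
*Then $\kappa(\phi)\ne0$.*

*Proof.* Suppose $\kappa(\phi)=0$. Then $\phi=O(z^{-4})$ at infinity, so $|\phi|$ is area integrable outside any neighbourhood of the double poles. By (2),
$$\Delta(w):=\sum_{T(z)=w}\frac{|\phi(z)|}{|T'(z)|^2}-|\phi(w)|\ \ge\ |\mathcal L\phi(w)|-|\phi(w)|\ \ge\ 0 .$$
For each cycle $z_0,\dots,z_{p-1}$ that contains a double pole, take the discs with centres $z_j$ and radii $\varepsilon|(T^j)'(z_0)|$. Let $U_\varepsilon$ be the union of these discs; it may be empty.

The cycles are non-repelling. So for small $\varepsilon$ we have $T(U_\varepsilon)\subset U_{\varepsilon'}$, where $\varepsilon'=\varepsilon+K\varepsilon^2$ and $K>0$ is a constant. A change of variables gives
$$\int_{\mathbb C\setminus U_{\varepsilon'}}\Delta
=\int_{T^{-1}(\mathbb C\setminus U_{\varepsilon'})}|\phi|-\int_{\mathbb C\setminus U_{\varepsilon'}}|\phi|
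\ \le\int_{U_{\varepsilon'}\setminus U_\varepsilon}|\phi|=O(\varepsilon).$$
Hence $\Delta=0$ almost everywhere, and so $|\sum_k\phi(z+k\pi)|=\sum_k|\phi(z+k\pi)|$ almost everywhere.

The rational function $\phi(z+\pi)/\phi(z)$ is therefore real almost everywhere. So it is constant, equal to its limit $1$ at infinity. Thus $\phi$ is periodic and vanishes at infinity. This gives $\phi=0$, a contradiction. ∎

Let $b\ne0$ be a periodic point of $T$. Let $q\ge1$ be minimal with $T^q(b)=\sigma b$ for some sign $\sigma=\pm1$. Define the *signed multiplier*
$$\mu=\sigma\,(T^q)'(b)=\prod_{j=0}^{q-1}\frac1{s(T^j(b))}.$$
If $\sigma=1$, then $b$ and $-b$ lie on a pair of cycles of period $q$ and multiplier $\mu$. If $\sigma=-1$, they lie on one symmetric cycle of period $2q$ and multiplier $\mu^2$. When $\mu\ne1$, the fixed point $b$ of $\sigma T^q$ continues analytically in $t$, so $\dot\mu$ is defined.

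**Proposition 2.**

1. *If $T^m(t)$ is a pole, then $\dfrac{\frac{d}{dt}\big[T_t^m(t)\big]}{(T^m)'(t)}>0$.*
2. *If a signed multiplier satisfies $|\mu|\le1$ and $\mu\ne1$, then $\dot\mu\ne0$.*
3. *Up to sign, $T$ has at most one non-repelling cycle other than $\{0\}$. It has none if the orbit of $t$ meets $\frac\pi2\mathbb Z$.*

*Proof.* For an orbit $b_{j+1}=T_t(b_j)$ that depends on $t$, write $s_j=s(b_j)$ and $v_j=t\dot b_j/b_j$. Logarithmic differentiation gives
$$v_{j+1}=1+v_j/s_j. \tag{3}$$

(1) Let $b_0=t$. Suppose, more generally, that the orbit meets $\frac\pi2\mathbb Z$, for the first time at $b_m$. The numbers $b_0^2,\dots,b_m^2$ are distinct and nonzero. Put $\lambda_j=s_0\cdots s_{j-1}$, with $\lambda_0=1$, and
$$\phi=\sum_{j=0}^m\rho^j\lambda_je_{b_j}.$$
Since $s_m=0$, identity (1) shows that $\phi$ satisfies (2). By Lemma 1, the real polynomial $\sum_j\lambda_j\rho^j$ has no zero in $(0,1]$. It equals $1$ at $\rho=0$, so $\sum_j\lambda_j>0$.

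By (3), $\lambda_{j+1}v_{j+1}=\lambda_{j+1}+\lambda_jv_j$, and $v_0=1$. Therefore
$$0<\sum_{j=0}^m\lambda_j=\lambda_mv_m=\frac{\dot b_m}{(T^m)'(t)} .$$

(2) Let $b_j=T^j(b)$. All quantities below are even in $b_j$, so we read indices modulo $q$. Put
$$d_b=b\,\partial_be_b=\frac{2b^2}{(z^2-b^2)^2},\qquad r_j=\frac{b_js'(b_j)}{s_j}.$$
Applying $b\,\partial_b$ to identity (1) gives
$$\mathcal Ld_{b_j}=d_{b_{j+1}}+r_js_j\,(e_{b_{j+1}}-e_t).$$
Since $\prod_j s_j\ne1$, the cyclic linear system $\lambda_{j+1}=s_j(\lambda_j+r_j)$ has a solution. Then
$$\phi=\sum_j\big(d_{b_j}+\lambda_je_{b_j}\big)$$
is admissible, has $\kappa(\phi)=\sum_j\lambda_j$, and satisfies (2) with $\rho=1$. By (3) and Lemma 1,
$$\frac{t\dot\mu}{\mu}=-\sum_jr_jv_j=\sum_j\Big(\lambda_j-\frac{\lambda_{j+1}}{s_j}\Big)v_j
=\sum_j\big(\lambda_jv_j-\lambda_{j+1}(v_{j+1}-1)\big)=\kappa(\phi)\ne0 .$$

(3) We have found an admissible solution of (2) with $\rho=1$ for the orbit of $t$, if it meets $\frac\pi2\mathbb Z$, and for each nonzero non-repelling cycle with $\mu\ne1$. For a cycle with $\mu=1$, the function $\sum_{j=0}^{q-1}s_0\cdots s_{j-1}\,e_{b_j}$ is such a solution. In each case the poles are the points $\pm b_j$.

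If the assertion failed, there would be two solutions $\phi,\psi$ with disjoint sets of poles. Then $\kappa(\psi)\phi-\kappa(\phi)\psi$ would be an admissible solution with $\kappa=0$, contrary to Lemma 1. ∎

Part 1 is the transversality theorem of [CJK], including its positive form.

## 3. The folded map and its cascade

For $1<t\le\pi$ define $g=g_t:[0,\pi]\to[0,\pi]$ by
$$g(x)=|f(x)|=t\tanh(t|\tan x|),\qquad g(c)=t .$$
The difference $t-g(x)=2t/(1+e^{2t|\tan x|})$ is flat at $c$, so $g$ is $C^\infty$ in $(t,x)$. We have $g(\pi-x)=g(x)$, with $g'>0$ to the left of $c$ and $g'<0$ to the right. The fixed point $0$ is repelling, both for $g$ and for $T$.

Away from $c$ the Schwarzian derivative is $Sg=2-2t^2\sec^4x<0$. By the chain rule, $S(g^k)<0$ wherever $(g^k)'\ne0$. We write $c_k=c_k(t)=g_t^k(c)$.

For $x\in(0,\pi)\setminus\{c\}$ we have $f(x)=\operatorname{sgn}(x-c)\,g(x)$. Since $f$ is odd, it follows that
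$$f^k(x)=(-1)^k\operatorname{sgn}\big((g^k)'(x)\big)\,g^k(x)\qquad\text{whenever }(g^k)'(x)\neq0 . \tag{4}$$
So a nonzero cycle of $g$ with period $N$ and multiplier $\mu\ne0$ lifts to a cycle of $T$, unique up to sign. The lift has signed multiplier $\mu$, and
$$q=2N,\qquad \sigma=(-1)^N\operatorname{sgn}\mu. \tag{5}$$
A cycle of $g$ has multiplier $0$ exactly when it contains $c$. Also, $c$ is periodic under $g$ exactly when $t$ is a virtual cycle parameter.

**Lemma 3.**

**(U)** *The map $g_t$ has at most one non-repelling cycle, and $g_\pi$ has none.*

**(M)** *If a cycle of $g_{t_0}$ has multiplier $\mu\in[-1,1)$, then the multiplier of its continuation is strictly monotone near $t_0$. If $\mu\ne0$, then $\dot\mu\ne0$. If $\mu=0$, then the periodic point $p(t)$ with $p(t_0)=c$ has $\dot p(t_0)\ne0$.*

*Proof.* Parts 3 and 2 of Proposition 2 give (U) and the case $\mu\neq0$ of (M).

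Let $\mu=0$, and let $N$ be the period. Differentiating $g_t^k(p(t))=p(t)$ and using $g'(c)=0$, we get
$$\dot p(t_0)=\dot c_k(t_0)\qquad\text{for every positive multiple $k$ of $N$.} \tag{6}$$
Since $c_N=|T^{2N-2}(t)|$, part 1 of Proposition 2 gives $\dot p(t_0)\ne0$. Thus $p$ crosses $c$, and the multiplier $g'(p)\,(g^{N-1})'(g(p))$ has an isolated zero at $t_0$, where it changes sign. Its derivative is nonzero on both sides of $t_0$, so it is strictly monotone. ∎

At $\beta_0=\pi/2$ the point $c$ is fixed by $g$. Let $\alpha_0$ be an auxiliary number slightly smaller than $\beta_0$.

**Proposition 4.** *There are parameters $\beta_0<\alpha_1<\beta_1<\cdots<\pi$, with limit $t_\infty$, and for each $n\geq0$ a cycle $\Gamma_n(t)$ of $g_t$ of exact period $2^n$, depending smoothly on $t\in(\alpha_n,t_\infty)$, with the following properties.*

1. *Its multiplier $\mu_n$ decreases strictly on $(\alpha_n,\alpha_{n+1}]$, with $\mu_n(\beta_n)=0$ and $\mu_n(\alpha_{n+1})=-1$. On $(\alpha_{n+1},t_\infty)$ we have $\mu_n<-1$.*
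2. *For $n\ge1$, as $t\downarrow\alpha_n$, we have $\mu_n(t)\to1$ and $\Gamma_n(t)\to\Gamma_{n-1}(\alpha_n)$.*
3. *The point $p_n(t)$ of $\Gamma_n(t)$ closest to $c$ satisfies $(-1)^n\dot p_n(\beta_n)>0$.*

*Proof.* By the implicit function theorem, a fixed point $p$ of $g_t^N$ with multiplier different from $1$ has a locally unique continuation $p(t)$. Its exact period is constant along the continuation. Indeed, the condition $g_t^d(p(t))=p(t)$ is closed, and it is open by local uniqueness.

*Start.* Let $\Gamma_0$ continue the fixed point $c$ of $g_{\beta_0}$. By (6), $\dot p_0(\beta_0)=1$, so $\mu_0$ decreases through $0$ at $\beta_0$.

*Continuation.* Suppose that $\Gamma_n$ is attracting and $\mu_n$ is decreasing just to the right of $\alpha_n$. Put $N=2^n$. Let $(\alpha_n,\alpha)\subset(\alpha_n,\pi)$ be the maximal interval on which $\Gamma_n$ continues as an attracting cycle. By (M), $\mu_n$ is locally strictly monotone there, so it is strictly decreasing throughout.

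As $t\uparrow\alpha$, any accumulation point of $\Gamma_n(t)$ is therefore a fixed point of $g_\alpha^N$ with multiplier in $[-1,1)$. So $\alpha<\pi$ by (U), and the cycle continues past $\alpha$. By maximality $\mu_n(\alpha)=-1$, and by (M) $\dot\mu_n(\alpha)<0$. Put $\alpha_{n+1}=\alpha$.

*Doubling.* This is the usual flip bifurcation. In a coordinate $x$ centred at a point of $\Gamma_n(t)$, write $G=g_t^N$ and $G^2(x)=x+x\,h(t,x)$. At $(\alpha,0)$ we have $G'=-1$, so $(G^2)''=0$ and $(G^2)'''=S(G^2)=2SG$. Hence, at that point,
$$h=h_x=0,\qquad h_t=-2\dot\mu_n>0,\qquad h_{xx}=\tfrac23SG<0 .$$
So $\{h=0\}$ is locally a curve $t=\alpha+kx^2+O(x^3)$ with $k>0$. Along it,
$$(G^2)'=1+xh_x=1+h_{xx}(\alpha,0)\,x^2+O(x^3).$$
For $t$ just above $\alpha$, this gives an attracting cycle $\Gamma_{n+1}(t)$ of period $2N$ with property 2. Its multiplier tends to $1$ from below as $t\downarrow\alpha$, so it is decreasing by (M). The induction therefore continues. We let $\beta_n$ be the unique zero of $\mu_n$ in $(\alpha_n,\alpha_{n+1})$.

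*Old cycles stay repelling.* Beyond $\alpha_{n+1}$, the cycle $\Gamma_n$ continues as long as $\mu_n\le-1$. For each $t\in(\alpha_{n+1},t_\infty)$, some $\Gamma_m$ with $m>n$ is non-repelling. By (U), $\mu_n$ cannot return to $-1$ in this interval.

*Direction of crossing.* By symmetry, $p_n$ is the unique point of $\Gamma_n$ that is mapped to $\max\Gamma_n$. The points of the cycle never collide, so $p_n$ is smooth in $t$. It equals $c$ only at $\beta_n$, where $\dot p_n\ne0$.

By property 2, $p_{n+1}$ starts on the side of $c$ on which $p_n(\alpha_{n+1})$ lies. So the directions of crossing alternate, beginning with $\dot p_0(\beta_0)=1$. ∎

The map $g_{t_\infty}$ has no attracting cycle. Such a cycle would persist, with a fixed period, for all slightly smaller $t$, contrary to (U). Together with (U), this shows that for $\beta_0\le t\le t_\infty$ the point $c$ is periodic only at the $\beta_m$, where its period is $2^m$.

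**Lemma 5.** *If $k$ is an odd multiple of $2^n$ and $\beta_n<t\le t_\infty$, then $\operatorname{sgn}(c_k-c)=(-1)^n$.*

*Proof.* This holds just to the right of $\beta_n$, by (6) and property 3 of Proposition 4. The function $c_k-c$ has no zero in $(\beta_n,t_\infty]$, because $2^m$ does not divide $k$ for $m>n$. ∎

In particular $t_\infty<\pi$, since $c_3(\pi)=0$.

## 4. Proof of Theorem A

**Parts (a), (c), (d), (e) and (g).** For $t>\beta_0$ we have $\mu_0<0$. By (5), $\Gamma_0$ then lifts to a pair of cycles of period $2$ with multiplier $\mu_0$. For $n\ge1$, (5) shows that $\Gamma_n$ lifts to

- a pair of cycles of period $2^{n+1}$ and multiplier $\mu_n$, when $\mu_n>0$;
- one symmetric cycle of period $2^{n+2}$ and multiplier $\mu_n^2$, when $\mu_n<0$.

So (a), (c), (d) and (e) restate Proposition 4. The ordering in (c) holds because $T(iy)=-t\tanh y$ is decreasing in $y$, and $T^{2^{n+1}}(z)=-z$ on the cycle.

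Each $t\in(\pi/2,t_\infty)$ either is some $\beta_n$ or has one of the non-repelling cycles just listed. Thus (g) follows from part 3 of Proposition 2.

**Part (b).** Let $N=2^n$ and $P(t)=g(p_n(t))$. As $t\to\beta_n$, we have $P\to\beta_n$, and $T^j_t(P)\to T^j_{\beta_n}(\beta_n)$ for $0\le j\le2N-2$. The predecessor of $P$ on its $T$-cycle is $-i\operatorname{artanh}(P/t)$, which tends to $-i\infty$. By (5), $T^{2N}(P)=P$ for $t<\beta_n$ and $T^{2N}(P)=-P$ for $t>\beta_n$. This gives the stated limits.

For $t$ just below $\beta_n$, write $f^{N-1}(P)=\eta\,p_n$ with $\eta=\pm1$. Then
$$P=f(\eta p_n)=\eta\operatorname{sgn}(p_n-c)\,P .$$
By property 3 of Proposition 4, $\eta=(-1)^{n+1}$. In the limit, $T^{2N-2}(\beta_n)=(-1)^{n+1}\pi/2$.

**Part (f).** Let $N=2^n$. The point $a_n$ exists, because $g(0)<c<g(c)$ and $g$ is at most two-to-one. The $a_n$ are non-decreasing, so the $I_n$ are nested.

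By symmetry, none of $f^0,\dots,f^{N-1}$ hits a pole on $I_n$. So on each of the four intervals $f^N$ is a composition of an even number of continuous decreasing branches. There it equals $\pm g^N(|x|)$, with a constant sign. The smooth function $g^N$ has derivative $0$ at $a_n$, $c$ and $\pi-a_n$. This proves the first paragraph of (f).

Now let $\beta_n<t\le t_\infty$. We show by induction that $g^{N/2}(a_n)=c$; for $n=1$ this is the definition. Assume it for $n$. Then $g^N$ is strictly monotone on $[a_n,c]$, with end values $c_{N/2}$ and $c_N$. By Lemma 5 these lie on opposite sides of $c$. So exactly one $a\in(a_n,c)$ has $g^N(a)=c$, and by symmetry each of the other three intervals also contains exactly one preimage of a pole.

For $k=1,\dots,N-1$ in turn, $g^{N+k}$ is monotone on $[a,c]$, with end values $c_k$ and $c_{N+k}$. By Lemma 5 these lie on the same side of $c$, so $g^{N+k}$ omits $c$ on $[a,c]$. Hence $a=a_{n+1}$, which completes the induction. ∎

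**Remark 6.** For $t$ close to $\pi$ we have $c_3<c$. If $g^2(a)=c$, then $g^3(a)=t>c>g^3(c)$. So $g^3$ takes the value $c$ strictly between $a$ and $c$, and $f^4$ is discontinuous there. Thus for $n=2$ and such $t$, no choice of endpoint with $f^2(a)=\pm c$ makes the first paragraph of (f) true.

## 5. Proof of Theorem B

Let $t=t_\infty$. Infinite renormalizability is part (f) of Theorem A.

### The bridges

For $n\ge0$ put $N=2^n$, $G=g^N$ and $x_j=c_{jN}$. Let $K_n$ be the closed interval with endpoints $x_1$ and $x_2$. By Lemma 5 it contains $c$ in its interior. The *bridges of level $n$* are the intervals $B_{n,k}=g^k(K_n)$, $1\le k\le N$. We prove by induction:

1. $G(K_n)=K_n$, and the bridges of level $n$ are pairwise disjoint.
2. $K_n$ lies in a closed interval $J_n$, symmetric about $c$, such that $G$ fixes an endpoint of $J_n$ and $G'$ vanishes on $J_n$ only at $c$.

For $n=0$ take $J_0=[0,\pi]$. Here $g(K_0)=K_0$ because $c_2<c<c_3$.

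Assume both statements for $n$. We take $n$ even; for odd $n$, reverse the orientation of the line. Lemma 5 gives
$$x_2,\,x_6<c<x_1,\,x_3,\,x_4,\,x_5 .$$
Since $G(c)>G(x_1)$, the map $G$ decreases on the right half of $J_n$ and increases on the left half. From $x_6<x_4$ and $x_6<x_5$ we get $x_5>x_3$ and $x_5>x_4$. The last inequality gives $x_4<x_3$. So
$$x_2<c<x_4<x_3<x_5\le x_1 .$$
Thus $G$ maps each of the disjoint intervals $K_{n+1}=[x_2,x_4]$ and $L_n=[x_3,x_1]$ onto the other.

Among the bridges of level $n$, only $B_{n,N}=K_n$ contains $c$. So $g^{N-k}:B_{n,k}\to K_n$ is a diffeomorphism. It carries $B_{n+1,k}$ onto $L_n$ and $B_{n+1,k+N}$ onto $K_{n+1}$. Hence each bridge consists of two bridges of the next level and one open gap between them. This proves statement 1 for $n+1$.

Since $G(x_4)>x_4$ and $G(x_3)<x_3$, the map $G$ has a fixed point $p\in(x_4,x_3)$. Put $J_{n+1}=[\pi-p,p]$. This interval contains $K_{n+1}$, because $G(x_2)=x_3>p=G(\pi-p)$. Also $G(J_{n+1})=[p,x_1]\subset J_n\setminus\{c\}$. This proves statement 2 for $n+1$.

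### The bridges shrink

We claim that
$$|G'|\ge1\quad\text{on }L_n. \tag{7}$$
Let $e$ be the right endpoint of $J_n$, so that $L_n\subset[p,e]$. The map $G$ fixes $p$ and one of $e$, $\pi-e$. Since $g$ is symmetric and has no attracting cycle, $|G'|\ge1$ at both $p$ and $e$. On $[p,e]$ the function $u=|G'|^{-1/2}$ satisfies $u''=-\frac12(SG)\,u>0$. So $u$ is convex, and (7) follows.

Let $X=\bigcap_n\bigcup_kB_{n,k}$. This is a compact, forward $g$-invariant subset of $(0,\pi)$ that contains $c$. Suppose that $X$ contains a nondegenerate interval $W$.

The $2^n$ bridges of level $n$ are permuted cyclically, for every $n$. So the intervals $g^m(W)$ are pairwise disjoint, and their lengths tend to $0$. For the same reason at most one of them lies in $\bigcap_nK_n$. After replacing $W$ by an iterate, none does.

Each $g^m(W)$ then lies in some $L_n$. By (7), the later iterate $g^{m+2^n}(W)$ is at least as long. So the lengths do not tend to $0$, a contradiction.

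Hence $X$ is a binary Cantor set, and by compactness the maximal length of a bridge of level $n$ tends to $0$. Every $g$-orbit in $X$ visits every bridge, so it is dense in $X$. The real points of the $T$-orbits of $\pm t$ are the $\pm c_k$ with $k\geq 1$, and the imaginary ones stay away from $0$. Therefore $C\cap\mathbb R=X\cup(-X)$, and this set is forward invariant under $f$.

### Minimality

Take an $f$-orbit in $X\cup(-X)$. Its absolute values form a $g$-orbit, which is dense in $X$. Since $c$ is not periodic, we may drop an initial segment and assume that the orbit avoids $\pm c$.

Fix $n\ge1$ and let $B=B_{n,1}$. The endpoints $c_1$ and $c_{N+1}$ of $B$ lie in $X$. The diffeomorphism $g^{N-1}$ sends them to opposite sides of $c$, so $(g^N)'$ is negative at one of them. By density, the $g$-orbit contains a point $y\in B$ with $(g^N)'(y)<0$.

By (4), $f^N(\pm y)\in\mp B$. So the $f$-orbit meets both $B$ and $-B$. For $1\le k\le N$, the odd map $f^{k-1}$ is continuous on $B$, so it sends $B$ and $-B$ onto $B_{n,k}$ and $-B_{n,k}$ in some order. Thus the orbit meets every interval $\pm B_{n,k}$, and it is dense in $X\cup(-X)$.

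### The imaginary axis

The map $T$ is continuous and injective from $(0,\pi)$ to the circle $i\mathbb R\cup\{\infty\}$, and $T(c)=\infty$. So $Y=T(X)\cup T(-X)$ is a union of two Cantor sets in this circle. It is therefore a Cantor set, and it contains $\infty$.

By continuity and compactness, $C\cap i\mathbb R=Y\setminus\{\infty\}$. This set is perfect, totally disconnected, uncountable and unbounded. Since $T\circ f=f\circ T$, invariance and minimality pass from $X\cup(-X)$ to $Y$. ∎
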